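\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\def\g{\gamma}
\def\o{\omega}
\def\e{\varepsilon}
\def\k{\mathbf{k}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}

\title[Exact resonances of gravity water waves]
{Density and number of exact resonances of gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exact resonances of gravity waves in a periodic box are integer points on a resonance manifold. Those which generate new wave lengths have been known through computer enumeration and special parametric series. We prove that on deep water exact resonances are, after rescaling, dense in the whole resonance manifold, for any number $s\ge4$ of interacting waves. For $s=4$ we show that a bounded convex spectral domain dilated by $N$ contains $\mu N^2+O(N^{12/11+\eta})$ scale-resonances, for every $\eta>0$. Their limit distribution has full support, but it is singular with respect to the measure of kinetic theory. At every finite depth, in contrast, the whole lattice carries only finitely many scale-resonances.
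\end{abstract}

\maketitle

\section{Exposition}

Consider gravity waves in a square box with periodic boundary conditions. We identify the plane of wavevectors with $\C$, so that the lattice $\Z^2$ becomes $\Z[i]$, and we write $k=|\k|$. On deep water $\o=k^{1/2}$ in suitable units, and a resonance of $s$ waves with signs $\e_j=\pm1$ is a solution of
\begin{equation}\label{res}
\e_1k_1^{1/2}+\dots+\e_sk_s^{1/2}=0,\qquad \e_1\k_1+\dots+\e_s\k_s=0,\qquad \k_j\ne0 .
\end{equation}
The real solutions form the \emph{resonance manifold} $\M$, and the integer ones are called \emph{exact resonances}. There are no solutions for $s=3$, because $|\k+\k'|^{1/2}<|\k|^{1/2}+|\k'|^{1/2}$ for non-zero $\k,\k'$. For $s=4$ the conditions read
\begin{equation}\label{4res}
\o_1+\o_2=\o_3+\o_4,\qquad \k_1+\k_2=\k_3+\k_4 .
\end{equation}
An integer solution of \eqref{4res} is a \emph{scale-resonance} if $k_1\ne k_3$ and $k_1\neq k_4$. The remaining non-trivial solutions, the \emph{angle-resonances}, generate no new wave length \cite{K07}. Quartets are always counted as ordered tuples.

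The state of the subject is described in Kartashova's survey \cite{K09}. Her $q$-class method \cite{K06} gives a necessary condition for an exact resonance and makes enumeration feasible. With its help, $230\,464$ scale-resonances were found in the domain $|m|,|n|\le1000$, where $\k=(m,n)$ \cite{KNR08}. Of these, $213\,760$ are collinear \cite{DLZ95}, $14\,848$ are the so-called tridents \cite{LNP06}, and $1856$ belong to neither series. Both series lie in subsets of $\M$ of lower dimension. To our knowledge, it has not been established which parts of $\M$ can be reached by exact resonances, nor how their number grows. We answer these two questions, and then turn to finite depth.

\textbf{First}, every part of $\M$ is reached, whatever the number of waves.

\begin{theorem}\label{t:dense}
Let $s\ge4$ and let the signs $\e_j$ be arbitrary. The solutions of \eqref{res} with all $\k_j\in\Q^2$ are dense in $\M$. Moreover, if an open set $U\subset(\R^2)^s$ meets $\M$, then there is $c>0$ such that for all large $N$ the set $NU$ contains at least $cN^2$ exact resonances which are non-collinear and have pairwise different frequencies.
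\end{theorem}

\textbf{Second}, for quartets the order $N^2$ is the true one. Call a quartet $\k=(\k_1,\dots,\k_4)$ \emph{primitive} if its entries have no common non-unit divisor in $\Z[i]$, and call $H(\k)=\max k_j$ its \emph{height}.

\begin{theorem}\label{t:count}
Let $\eta>0$. The number $P(H)$ of primitive scale-resonances of height at most $H$ is $O(H^{12/11+\eta})$. For every bounded convex set $U\subset(\R^2)^4$, the number of scale-resonances in $NU$ equals
\begin{equation}\label{asym}
\mu(U)\,N^2+O_{U,\eta}\big(N^{12/11+\eta}\big),\qquad
\mu(U)=\frac14\sum_{\k}\operatorname{area}\{\lambda\in\C:\lambda\k\in U\},
\end{equation}
where the sum runs over all primitive scale-resonances. The sum converges, and $\mu(U)>0$ whenever the interior of $U$ meets $\M$.
\end{theorem}

The measure $\mu$ is carried by countably many two-dimensional planes. The kinetic equation uses a measure with a density on the five-dimensional manifold $\M$. Thus exact resonances come arbitrarily close to every resonance of the continuous theory, but their distribution never approaches the kinetic one.

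\textbf{Third}, this abundance is peculiar to infinite depth.

\begin{theorem}\label{t:depth}
Let $\o^2=k\tanh kd$, where $d>0$ is any real number. Then \eqref{4res} has only finitely many scale-resonances in $\Z^2$, and their height is bounded effectively in terms of $d$.
\end{theorem}

For this dispersion function, \cite[Remark 2]{K09} proposes to use linear independence of exponentials over the algebraic numbers. That approach needs an arithmetic hypothesis on $d$, whereas Theorem \ref{t:depth} needs none.

Several of our tools are borrowed. Darboux \cite{Da} discovered that quadrilaterals with given sides form an elliptic curve; see also \cite{Iz}. Density of rational quadrilaterals, with no frequency condition, goes back to Mordell and Almering \cite{Mo,Al}. Heron triangles with square sides have been studied before, e.g. in \cite{St}, and the argument of Lemma \ref{l:tri} is the usual one for rational points on Kummer surfaces, cf. \cite{KW}. For triads of Rossby waves, elliptic curves were introduced in \cite{BH} and used further in \cite{Ko}. We quote the following four results.

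\begin{itemize}
\item[(A)] A rational point of finite order on an elliptic curve over $\Q$ has order at most $12$ \cite{Ma}.
\item[(B)] The space of closed plane polygons with prescribed side lengths (self-intersections allowed) is either connected or has two components, which are mirror images of each other \cite{LW,KM}.
\item[(C)] The fourth roots of distinct positive integers free of fourth powers are linearly independent over $\Q$ \cite{Be}.
\item[(D)] There are absolute constants $C,c_0$ with the following property \cite[Theorem 1.1]{Na}. Let the elliptic curve $y^2=x^3+ax^2+bx+c$ over $\Q$ have a rational point of order two, and let $h$ be the multiplicative height of $(1,a,b,c)$. If $X\ge\max\{e^e,(eh)^{c_0}\}$, then at most $X^{C/\log\log X}$ rational points have an $x$-coordinate of height $\le X$.
\end{itemize}

\section{Kinematics: density of exact resonances}

\subsection{Resonances as polygons}

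Put $z_j=\e_j\k_j$ and $\g_j=\e_jk_j^{1/2}$. Then \eqref{res} becomes
\begin{equation}\label{poly}
z_1+\dots+z_s=0,\qquad |z_j|=\g_j^2,\qquad \g_1+\dots+\g_s=0 .
\end{equation}
So a resonance is a closed polygon with sides $\g_j^2$, whose \emph{weights} $\g=(\g_1,\dots,\g_s)$ lie in the hyperplane $\Pi=\{\sum\g_j=0\}$. We shall fold this polygon into a triangle, approximate the triangle by a rational one, and unfold it again through rational polygons.

\begin{definition}
The weights $\g\in\Pi$ are \emph{regular} if (a) each $\g_j^2$ is less than the sum of the others, and (b) $\sum\sigma_j\g_j^2\ne0$ for every non-zero $\sigma\in\{0,\pm1\}^s$.
\end{definition}

A resonance with regular weights is non-collinear and has pairwise different frequencies.

\begin{lemma}\label{l:reg}
Resonances with regular weights are dense in $\M$.
\end{lemma}

\begin{proof}
On the space $\sum z_j=0$, the function $\sum\e_j|z_j|^{1/2}$ is critical exactly when $\k_j/k_j^{3/2}$ does not depend on $j$, that is, when all $\k_j$ coincide. Such a resonance is a limit of non-critical ones: replace two wavevectors having opposite signs $\e_j$ by one and the same nearby vector. The non-critical part of $\M$ is a manifold of dimension $2s-3$, while collinear closed polygons depend on $s<2s-3$ parameters. Hence non-collinear resonances are dense, and they satisfy (a).

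At a non-collinear polygon the differentials $d|z_j|$ are independent on $\sum z_j=0$. Indeed, a relation $\sum\lambda_jd|z_j|=0$ means that the vector $\lambda_jz_j/|z_j|$ is the same for all $j$, and so it is zero. Thus the map $\M\to\Pi$ is open near such a polygon.

It remains to see that no form in (b) vanishes identically on $\Pi$. Such a form would be divisible by $\sum\g_j$, so it would have rank at most two. Being diagonal, it would contain at most two variables. But a non-zero multiple of $\sum\g_j$ contains all $s$ of them.
\end{proof}

\subsection{Triangles with two square sides}

\begin{lemma}\label{l:tri}
Every non-degenerate triangle $y_1+y_2+y_3=0$ is a limit of triangles with $y_m\in\Q(i)$ in which $|y_1|$ is rational and $|y_2|,|y_3|$ are squares of rational numbers.
\end{lemma}

\begin{proof}
Let $u,v>0$ be the tangents of the halves of the angles opposite to $y_2,y_3$. If $u,v\in\Q$, all three angles have rational sines and cosines. By the law of sines,
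\[
\frac{|y_2|}{|y_3|}=\frac{u(1+v^2)}{v(1+u^2)},
\]
and this is a square if and only if $(u^3+u)(v^3+v)$ is a square.

Fix a rational $u>0$ and consider the point $(u,1)$ on the elliptic curve
\[
(u^3+u)Y^2=X^3+X .
\]
Rescaling $Y$ identifies this curve over $\R$ with $Y^2=X^3+X$, which has finitely many points of order $\le12$. By (A), the point $(u,1)$ has infinite order for all but finitely many $u$. The real locus is connected, so the multiples of this point are dense in it. Their $X$-coordinates $v$ are therefore dense in $(0,\infty)$, and for each of them $(u^3+u)(v^3+v)$ is a square.

So the angles of the given triangle can be approximated by means of such pairs $(u,v)$. Approximate $y_3$ by a rational square times a unit vector of $\Q(i)$, and build on it the triangle with these angles and with the original orientation.
\end{proof}

\subsection{Polygons with three movable sides}\label{ss:flex}

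For $a,b,c>0$ and $K\in\C\setminus\{0\}$ put $T=|K|^2$ and
\[
\Phi=\{(y_1,y_2,y_3)\in\C^3:\ |y_1|=a,\ |y_2|=b,\ |y_3|=c,\ y_1+y_2+y_3=K\}.
\]
The quantities $t=|y_1+y_2|^2$, $w_1=2\operatorname{Im}(y_1\bar y_2)$ and $w_2=2\operatorname{Im}(K\bar y_3)$ satisfy the equations of the curve
\begin{equation}\label{curveC}
\mathcal C:\quad
\begin{aligned}
w_1^2&=f_1(t):=4a^2b^2-(t-a^2-b^2)^2,\\
w_2^2&=f_2(t):=4c^2T-(t-c^2-T)^2 .
\end{aligned}
\end{equation}
Conversely, a real point of $\mathcal C$ with $t\ne0$ comes from exactly one point of $\Phi$, given by
\begin{equation}\label{inverse}
\bar y_3=\frac{T+c^2-t+iw_2}{2K},\qquad
y_1=\frac{t+a^2-b^2+iw_1}{2(\bar K-\bar y_3)},\qquad y_2=K-y_1-y_3 .
\end{equation}
The monic quartic $f_1f_2$ has the roots $t_{1,2}=(a\pm b)^2$ and $t_{3,4}=(c\pm\sqrt T)^2$. If they are distinct, $\mathcal C$ has genus one and is a double cover of the curve $w^2=f_1f_2$, with $w=w_1w_2$. Put $\delta_j=t_1-t_j$ and $\Delta=\delta_2\delta_3\delta_4$. The substitution $X=\Delta/(t-t_1)$, $Y=wX^2/\Delta$ turns the latter curve into
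\begin{equation}\label{curveE}
\mathcal E:\quad Y^2=(X+\delta_3\delta_4)(X+\delta_2\delta_4)(X+\delta_2\delta_3).
\end{equation}
It contains the point $P_0=(0,\Delta)$. The coefficients of $\mathcal E$, as well as $\Delta$ and $\delta_3\delta_4$, are symmetric in $\delta_3,\delta_4$. Hence they are polynomials in $a,b,c,T$ with integer coefficients.

\begin{lemma}\label{l:flex}
There is a polynomial $F(a,b,c,T)$ with the following properties.
\begin{itemize}
\item[(i)] The polynomial $F\big(\g_1^2,\g_2^2,\g_3^2,(\g_1+\g_2+\g_3)^4\big)$ is not identically zero.
\item[(ii)] Let $a,b,c\in\Q$, $K\in\Q(i)$ and $F(a,b,c,|K|^2)\ne0$. If $\Phi$ contains one point of $\Q(i)^3$, then such points are dense in $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi_n$ be the division polynomials of $\mathcal E$, and put
\[
F=(a-b)\,\operatorname{disc}(f_1f_2)\prod_{n=2}^{12}\psi_n(P_0).
\]
Note that $F=0$ when $T=0$.

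(i) The factor $\g_1^2-\g_2^2$ is a non-zero polynomial. To treat the other factors, take $(\g_1,\g_2,\g_3)=(1,1,2)$. The roots $t_j$ are $4,0,400,144$, and they are distinct. After dividing $X$ by $16$ and $Y$ by $64$ we get
\[
Y^2=(X+3465)(X-35)(X-99),\qquad P_0=(0,3465).
\]
The tangent at $P_0$ has slope $-133/2$, so $X(2P_0)=(133/2)^2-3331=4365/4$. This is not an integer. By the Nagell--Lutz theorem $P_0$ has infinite order, and no $\psi_n(P_0)$ vanishes.

(ii) On $\mathcal C(\R)$ we have $t\ge(a-b)^2>0$. So \eqref{inverse} is a homeomorphism $\mathcal C(\R)\to\Phi$, and it identifies the rational points of the two sets. The points of $\mathcal C$ at infinity are not real.

By (A) and $F\ne0$, the point $P_0$ has infinite order. Since $\mathcal C$ has a rational point, it is an elliptic curve isogenous to $\mathcal E$ over $\Q$. Hence $\mathcal C(\Q)$ is an infinite subgroup of the compact one-dimensional group $\mathcal C(\R)$, and its closure contains a connected component.

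Finally, $\mathcal C(\R)$ is the union of the four arcs $(t,\pm\sqrt{f_1},\pm\sqrt{f_2})$ over the interval where $f_1,f_2\ge0$. The sign changes of $w_1,w_2$ preserve $\mathcal C(\Q)$ and permute these arcs transitively. So the closure contains every component.
\end{proof}

\subsection{Folding and unfolding: proof of Theorem \ref{t:dense}}

Fix regular weights, and a ball $B\subset\Pi$ around them on which none of the forms $\sum\sigma_j\g_j^2$, $\sigma\neq0$, vanishes. By Lemma \ref{l:reg}, for the density statement it is enough to approximate the resonances with weights in $B$.

\smallskip
\emph{Step 1. Folding.} Start with $s$ \emph{rods} of lengths $\g_j^2$. As long as there are $r\ge4$ rods, with lengths $\ell_1>\dots>\ell_r$, lay the longest and the shortest in opposite directions and regard them as one rod of length $\ell_1-\ell_r$. Each rod remains shorter than the sum of the others, because
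\[
\ell_1-\ell_r<\ell_2+\dots+\ell_{r-1},\qquad \ell_2<(\ell_1-\ell_r)+\ell_3 .
\]
For each $r=s,\dots,3$ this gives $r$ rods. Their lengths $\ell_m(\g)$ are signed sums of the $\g_j^2$ over disjoint sets of indices, and these sets and signs are the same throughout $B$. Define
\[
M_r=\Big\{(\g,y)\in B\times\C^r:\ |y_m|=\ell_m(\g),\ \sum y_m=0\Big\}.
\]
By (b), no polygon in $M_r$ is collinear. So $M_r$ is a manifold, and $M_r\to B$ is a submersion with non-empty compact fibres of dimension $r-2$. The manifold $M_{r-1}$ is the subset of $M_r$ on which the two folded rods are antiparallel, and $M_s$ is the part of $\M$ over $B$.

Call $(\g,y)$ \emph{rational} if $\g\in\Q^s$ and $y\in\Q(i)^r$. The inclusion $M_{r-1}\subset M_r$ preserves rationality. Let $Z_r$ be the closure of the set of rational points in $M_r$. We prove by induction that $Z_r=M_r$.

\smallskip
\emph{Step 2. The case $r=3$.} Let $p,p'$ be the two sides which were folded first. Number the rods so that these sides lie in rod $1$. Then $\ell_1$ equals $\pm(\g_p^2-\g_{p'}^2)$ plus terms in other variables.

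Given $(\g,y)\in M_3$, approximate $y$ by a triangle $y'$ as in Lemma \ref{l:tri}, with $|y'_2|=\rho_2^2$ and $|y'_3|=\rho_3^2$, where $\rho_2,\rho_3\in\Q_{>0}$. For $m=2,3$ the form $\ell_m$ has a coefficient $+1$. So the non-singular quadric $\ell_m=1$, in the variables of rod $m$, has a rational point. By stereographic projection its rational points are dense in its real points. Multiplying by $\rho_m$, we find rational $\g'_j$ close to $\g_j$, for $j$ in rod $m$, such that $\ell_m(\g')=\rho_m^2$.

Approximate the weights of rod $1$, other than $\g_p,\g_{p'}$, by arbitrary rational numbers. The condition $\sum\g'_j=0$ now prescribes a rational value of $\g'_p+\g'_{p'}$, close to $\g_p+\g_{p'}$. The latter is non-zero by (b). The condition $\ell_1(\g')=|y_1'|$ prescribes a rational value of $(\g'_p)^2-(\g'_{p'})^2$, close to $\g_p^2-\g_{p'}^2$. These two values determine rational $\g'_p,\g'_{p'}$ close to $\g_p,\g_{p'}$. Hence $Z_3=M_3$.

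\smallskip
\emph{Step 3. Flexes.} Let $r\ge4$. Write $\theta_m=\arg y_m$ and $y\times y'=\operatorname{Im}(\bar yy')$. For three distinct rods $\alpha,\beta,\nu$ consider the vector field
\[
V_{\alpha\beta\nu}=(y_\beta\times y_\nu)\frac{\partial}{\partial\theta_\alpha}
+(y_\nu\times y_\alpha)\frac{\partial}{\partial\theta_\beta}
+(y_\alpha\times y_\beta)\frac{\partial}{\partial\theta_\nu}.
\]
It preserves $\g$ and the other rods. It also preserves $K=y_\alpha+y_\beta+y_\nu$, by the identity
\[
(y_\beta\times y_\nu)y_\alpha+(y_\nu\times y_\alpha)y_\beta+(y_\alpha\times y_\beta)y_\nu=0 .
\]
So it is tangent to the compact fibres of $M_r$ and generates a global flow.

Call a point \emph{good} for this field if $F(\ell_\alpha,\ell_\beta,\ell_\nu,|K|^2)\ne0$. Good points form an open set which is invariant under the flow. Each trajectory stays in a set $\Phi$, so Lemma \ref{l:flex}(ii) gives:
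\begin{equation}\label{traj}
\text{the trajectory of a good rational point lies in } Z_r .
\end{equation}
We claim that \emph{good points are dense in $M_r$}. There are three cases.

If $r=s=4$, then $|K|^2=(\g_\alpha+\g_\beta+\g_\nu)^4$, and the claim follows from Lemma \ref{l:flex}(i).

If $r=4<s$, then $|K|$ is the length of the fourth rod. Since $F\not\equiv0$, it suffices to show that the four lengths have independent differentials on $B$. A relation $\sum\lambda_md\ell_m=\kappa\sum d\g_j$ gives $\pm2\lambda_m\g_j=\kappa$ for every $j$ in rod $m$. The sides $p,p'$ lie in one rod and $\g_p^2\ne\g_{p'}^2$. Hence $\kappa=0$, and then all $\lambda_m=0$.

If $r\ge5$, the lengths $\ell_\alpha,\ell_\beta,\ell_\nu$ have independent differentials on $B$. Indeed, some weight occurs in none of them, and this again forces $\kappa=0$. In each fibre, the polygons with two parallel rods form finitely many submanifolds of dimension $r-3$, as one sees by merging these rods and using (b). At any other point, choose two further rods $m,n$. The fields $V_{\alpha mn}$ and $V_{\beta mn}$ move $K$ with the independent velocities $i(y_m\times y_n)y_\alpha$ and $i(y_m\times y_n)y_\beta$. So the map $(\ell_\alpha,\ell_\beta,\ell_\nu,K)$ is a submersion on a dense open set, and the claim follows from $F\not\equiv0$.

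\smallskip
\emph{Step 4. Unfolding.} Suppose that $Z_{r-1}=M_{r-1}$, and let $O$ be the interior of $Z_r$ in $M_r$.

The set $O$ meets every fibre. To see this, take a point of $M_{r-1}$ in the fibre, and let $\alpha,\beta$ be the rods folded in passing from $r$ to $r-1$. Some rod $\nu$ is not parallel to $y_\alpha+y_\beta$, and then
\[
V_{\alpha\beta\nu}(\theta_\alpha-\theta_\beta)=(y_\alpha+y_\beta)\times y_\nu\ne0 .
\]
So $V_{\alpha\beta\nu}$ is transversal to the hypersurface $M_{r-1}=\{\theta_\alpha-\theta_\beta=\pi\}$, and our point has a flow-box neighbourhood. Good points are open, dense and invariant under the flow. Hence, within this neighbourhood, they form an open dense subset of $M_{r-1}$. By the induction hypothesis, good rational points are dense there too. Their trajectories are dense in the flow box, which therefore lies in $Z_r$ by \eqref{traj}.

The set $O$ is invariant under the flow $\varphi_\tau$ of each field $V_{\alpha\beta\nu}$. Indeed, good rational points are dense in $O$, and by \eqref{traj} their images lie in $Z_r$. So the open set $\varphi_\tau(O)$ is contained in $Z_r$, and hence in $O$.

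The fields span the tangent space of a fibre at every point. For if $y_\alpha\times y_\beta\ne0$, the $r-2$ fields $V_{\alpha\beta\nu}$ with $\nu\ne\alpha,\beta$ are linearly independent. It follows that the orbits of the group generated by the flows are open in the fibre, so they are its connected components.

Thus $O$ contains a component of every fibre. It is also invariant under complex conjugation. By (B) we conclude that $O=M_r$, which completes the induction.

\smallskip
\emph{Step 5. Integer points.} If $U$ is open and meets $\M$, it contains a rational resonance $\k$ with regular weights. Choose a positive integer $n$ such that $n\k$ is integral. For $\lambda\in\Z[i]\setminus\{0\}$ the tuple $\lambda n\k$ is an exact resonance, again with regular weights. It lies in $NU$ as soon as $\lambda n/N$ belongs to a fixed small disc around $1$. For large $N$ there are at least $cN^2$ such $\lambda$. \qed

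\section{Kinematics: number of scale-resonances}

\subsection{$q$-classes and elliptic curves}

We begin with the $q$-class decomposition \cite{K06}. Write $k_j^{1/2}$ as an integer times $q_j^{1/4}$, with $q_j$ free of fourth powers. By (C), the frequency condition in \eqref{4res} holds for each class separately. If two classes occur, each has one wave on each side, and then $k_1=k_3$ or $k_1=k_4$. Hence a scale-resonance lies in a single class $q$.

In this section $\g_j$ denotes the signed \emph{integer} weight. With $z_j=\e_j\k_j$ we have
\begin{equation}\label{sym}
\sum z_j=0,\qquad |z_j|^2=\g_j^4q,\qquad \sum\g_j=0,\qquad \g_j\ne0,\qquad \g_j+\g_l\ne0\ \ (j\ne l).
\end{equation}
These conditions are invariant under all permutations of the indices. They imply that $z_j+z_l\ne0$ for $j\neq l$. For instance, $z_1+z_2=0$ would give $\g_1=\g_2$ and $\g_3=\g_4$, whence $\g_1+\g_3=0$.

Below, $\eta>0$ is arbitrarily small and may change from line to line. We use (D) in the following form. If a curve as in (D) has coefficients of height $H^{O(1)}$, then it has $O(H^\eta)$ rational points of height $H^{O(1)}$.

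\begin{lemma}\label{l:few}
Among the solutions of \eqref{sym} of height at most $H$,
\begin{itemize}
\item[(i)] there are $O(H^\eta)$ primitive ones with given weights $\g_1,\dots,\g_4$;
\item[(ii)] there are $O(H^\eta)$ with given $z_1,z_2$.
\end{itemize}
The implied constants depend only on $\eta$.
\end{lemma}

\begin{proof}
(i) Put $y_j=-\g_4^2z_j/z_4$ for $j=1,2,3$. This is a rational point of height $H^{O(1)}$ on the set $\Phi$ with $(a,b,c,K)=(\g_1^2,\g_2^2,\g_3^2,\g_4^2)$, and it has $t\ne0$. It determines the primitive quartet up to a unit of $\Z[i]$.

If the roots $t_1,\dots,t_4$ are distinct, the map from these points to the curve \eqref{curveE} is at most two-to-one. That curve has the rational point $(-\delta_3\delta_4,0)$ of order two, so (D) applies.

Otherwise $\g_1^2\pm\g_2^2\pm\g_3^2\pm\g_4^2=0$ for some choice of signs. Two plus and two minus signs are impossible, by the identity
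\[
\g_1^2+\g_2^2-\g_3^2-\g_4^2=-2(\g_1+\g_3)(\g_2+\g_3)
\]
and its permutations. So one side equals the sum of the other three, and $\Phi$ is a single point.

(ii) The vectors $z_1,z_2$ determine $q$ and $t=|z_1+z_2|^2/q\neq0$. They leave at most four possibilities for $\Gamma=\g_1+\g_2=-(\g_3+\g_4)\ne0$. Put $x=(\g_3-\g_4)^2$ and $w=2\operatorname{Im}(z_3\bar z_4)/q$. Then
\[
\g_3^2+\g_4^2=\tfrac12(x+\Gamma^2),\qquad (\g_3^2-\g_4^2)^2=\Gamma^2x,
\]
and the first equation of \eqref{curveC}, applied to $z_3/\sqrt q$ and $z_4/\sqrt q$, gives
\[
w^2=\Big(\tfrac14(x+\Gamma^2)^2-t\Big)\big(t-\Gamma^2x\big).
\]
The cubic on the right has the rational root $t/\Gamma^2$ and the roots $-\Gamma^2\pm2\sqrt t$. These are distinct unless $t=\Gamma^4$. But $t=\Gamma^4$ means that $|z_1+z_2|^{1/2}=\big||z_1|^{1/2}\pm|z_2|^{1/2}\big|$. This would be a three-wave resonance, and there are none.

After rescaling $x$ and $w$ to make the cubic monic, (D) leaves $O(H^\eta)$ values of $x$. Each gives at most two pairs $(\g_3,\g_4)$. For each pair, $z_3$ lies on two given circles with different centres, and $z_3$ determines $z_4$.
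\end{proof}

\subsection{Primitive quartets}

We count the primitive solutions of \eqref{sym} of height $\le H$ with $Q\le q<2Q$, where $1\le Q\le H^2$. Their weights satisfy $|\g_j|\le G:=H^{1/2}Q^{-1/4}$. Three weights determine the fourth, so by Lemma \ref{l:few}(i) the number of these solutions is
\begin{equation}\label{b1}
O(G^3H^\eta)=O\big(H^{3/2+\eta}Q^{-3/4}\big).
\end{equation}

For small $Q$ we need a different bound. Let $p$ be a prime and let $p^v$, $v\ge1$, be its exact power in $q$. If $p=2$ or $p\equiv3\pmod4$, the Gaussian prime over $p$ divides every $z_j$, which contradicts primitivity. So $p=\pi\bar\pi$ with non-associated primes $\pi,\bar\pi$, and each $z_j$ is divisible by at least one of them.

The $z_j$ are coprime and have sum zero. Hence at least two of them are prime to $\pi$, and at least two are prime to $\bar\pi$. These two sets of indices are disjoint. Thus $p$ splits $\{1,2,3,4\}$ into two pairs, one divisible by $\pi^v$ and the other by $\bar\pi^v$.

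There are three splittings into pairs, and accordingly $q$ is a product of three coprime factors. After a permutation of the indices, which affects the count by a bounded factor, the largest of them belongs to the splitting $\{1,2\},\{3,4\}$. The other two splittings separate $1$ from $2$. Therefore $q=|A|^2|D|^2$ with $A,D\in\Z[i]$, where
\[
|D|^2\le q^{2/3},\qquad \gcd(A,\bar A)=1,\qquad \bar A\mid z_3,\quad \bar A\mid z_4,
\]
and
\[
z_1=AD\,u_1,\qquad z_2=A\bar D\,u_2,\qquad u_j\in\Z[i],\quad |u_j|=\g_j^2 .
\]
There are $O(Q^{2/3})$ choices of $D$ and $O(G^2)$ choices of $\g_1,\g_2$. By the divisor bound there are then $O(H^\eta)$ choices of $u_1,u_2$.

Next, $\bar A$ divides $z_1+z_2=-(z_3+z_4)$. So it divides the non-zero Gaussian integer $Du_1+\bar Du_2$, which leaves $O(H^\eta)$ choices of $A$. Now $z_1,z_2$ are known, and Lemma \ref{l:few}(ii) gives the total
\begin{equation}\label{b2}
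O\big(Q^{2/3}G^2H^\eta\big)=O\big(H^{1+\eta}Q^{1/6}\big).
\end{equation}

Use \eqref{b1} for $Q\ge H^{6/11}$ and \eqref{b2} for $Q<H^{6/11}$. Summing over $Q=1,2,4,\dots$, we obtain
\begin{equation}\label{prim}
P(H)=O\big(H^{12/11+\eta}\big).
\end{equation}

\subsection{Proof of Theorem \ref{t:count}}

If $\k$ is a primitive scale-resonance and $\lambda\in\Z[i]\setminus\{0\}$, then $\lambda\k$ is a scale-resonance. Every scale-resonance arises in this way from exactly four pairs $(\lambda,\k)$.

Let $U$ be contained in $\{\max k_j\le R\}$. The set $U_\k=\{\lambda\in\C:\lambda\k\in U\}$ is convex and lies in the disc of radius $R/H(\k)$ about the origin. If $H(\k)>RN$, then $NU_\k$ contains no non-zero Gaussian integer. Otherwise it contains
\[
N^2\operatorname{area}(U_\k)+O\big(N/H(\k)\big)
\]
of them. The number of scale-resonances in $NU$ is therefore
\[
\mu(U)N^2+O\Big(N^2\sum_{H(\k)>RN}H(\k)^{-2}+N\sum_{H(\k)\le RN}H(\k)^{-1}\Big).
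\]
By \eqref{prim} and partial summation, the series for $\mu(U)$ converges and both error terms are $O(N^{12/11+\eta})$. This proves \eqref{asym}.

If the interior of $U$ meets $\M$, Theorem \ref{t:dense} shows that it contains a multiple of some primitive scale-resonance $\k$. Then $U_\k$ has an interior point, and $\mu(U)>0$. \qed

\begin{remark}\label{r:col}
Formula \eqref{asym} can be compared with the enumeration in \cite{KNR08}. For coprime positive integers $a,b$, the collinear series of \cite{DLZ95} gives the primitive quartet
\[
\big(a^2(a+b)^2,\ b^2(a+b)^2;\ -a^2b^2,\ (a^2+ab+b^2)^2\big).
\]
Let $U$ be the domain $|m_j|,|n_j|\le1$. Taking the orderings and the units into account, this series contributes
\[
16\sum_{\gcd(a,b)=1}(a^2+ab+b^2)^{-4}\approx0.2125
\]
to $\mu(U)$. For $N=1000$ this predicts about $212\,500$ collinear quartets, against the published $213\,760$. The same series shows that $P(H)\ge cH^{1/2}$ for large $H$.
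\end{remark}

\begin{remark}
Collinear quartets have zero coupling coefficient \cite{DLZ95}. Theorem \ref{t:dense} shows that exact resonances are not confined to the zero set of this coefficient. Any neighbourhood of a real resonance at which the coefficient is continuous and non-zero contains, after dilation by a large $N$, at least $cN^2$ exact scale-resonances with non-zero coupling.
\end{remark}

\section{Finite depth}

We now prove Theorem \ref{t:depth}. The constants $c,C>0$ are effective, depend only on $d$, and may change from line to line. Write $\o(k)=\sqrt k-\rho(k)$. For $k\ge1$ we have
\begin{equation}\label{fd}
c\,k^{-1/2}\le\o'(k)\le C\,k^{-1/2},\qquad
\tfrac12\sqrt k\,e^{-2kd}\le\rho(k)\le2\sqrt k\,e^{-2kd}.
\end{equation}
In particular $\rho$ is bounded. Since $\o$ is increasing, a scale-resonance can be ordered so that $k_1<k_3\le k_4<k_2$. The condition on the wavevectors gives $k_2\le k_4+2k_3$.

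We first show that the four wave numbers are polynomially comparable. From $k_4\ge k_3$ we get
\[
\sqrt{k_2}\le\sqrt{k_4+2k_3}\le\sqrt{k_4}+(\sqrt3-1)\sqrt{k_3}.
\]
Therefore
\[
\sqrt{k_1}\ge\o_1=\o_3+\o_4-\o_2\ge(2-\sqrt3)\sqrt{k_3}-C,
\]
and so $k_3\le Ck_1$. Next, $k_3^2-k_1^2$ is a positive integer, so $k_3-k_1\ge1/(2k_3)$. By \eqref{fd},
\[
c\,k_3^{-3/2}\le\o_3-\o_1=\o_2-\o_4\le C\,k_3k_4^{-1/2}.
\]
Thus $k_4\le Ck_3^5$, and altogether
\begin{equation}\label{five}
k_2\le C\,k_1^5 .
\end{equation}

It remains to bound $k_1$. Consider the mismatch of the deep-water frequencies,
\[
\Omega=\sqrt{k_1}+\sqrt{k_2}-\sqrt{k_3}-\sqrt{k_4}=\rho(k_1)+\rho(k_2)-\rho(k_3)-\rho(k_4).
\]
By \eqref{fd} and \eqref{five}, $|\Omega|\le Ck_1^{5/2}e^{-2k_1d}$. On the other hand, $\Omega$ is an algebraic integer of degree at most $256$, and its conjugates have modulus at most $4\sqrt{k_2}$. If $\Omega\ne0$, its norm is a non-zero integer, so $|\Omega|\ge(4\sqrt{k_2})^{-255}$. Together with \eqref{five}, these two estimates give $k_1\le C$.

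If $\Omega=0$, the quartet is also a scale-resonance on deep water. Hence it lies in one class: $k_j=\g_j^2\sqrt q$ with positive integers $\g_j$, and $\g_1<\g_3\le\g_4$. For $j=3,4$ this gives
\[
k_j-k_1\ge(2\g_1+1)\sqrt q\ge2\sqrt{k_1}.
\]
Since $\Omega=0$, we also have $\rho(k_1)<\rho(k_3)+\rho(k_4)$. By \eqref{fd} and \eqref{five},
\[
\tfrac12e^{-2k_1d}\le C\,k_1^{5/2}\,e^{-2k_1d}\,e^{-4d\sqrt{k_1}},
\]
and again $k_1\le C$. In both cases \eqref{five} bounds the height. \qed

\begin{remark}
Scale-resonances do exist at some finite depths. For the wavevectors $(-1,0),(11,0);(5,0),(5,0)$, the mismatch $\o(1)+\o(11)-2\o(5)$ behaves like $2\sqrt d$ as $d\to0$. It tends to $1+\sqrt{11}-2\sqrt5<0$ as $d\to\infty$. So it vanishes at some depth.
\end{remark}

\section{Summary}

On deep water, exact resonances of every order $s\ge4$ approximate all real resonances. In particular, no finite collection of parametric series of lower dimension than $\M$ can exhaust them. The number of four-wave scale-resonances grows like $N^2$ in every open convex bounded domain which meets $\M$, with a singular limit distribution. At any finite depth their total number is finite. All these results are kinematic, and they leave the following questions open.

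\emph{1st problem.} We have shown that $cH^{1/2}\le P(H)\le C_\eta H^{12/11+\eta}$ for large $H$. The true exponent is unknown, and we see no reason for $12/11$ to be sharp.

\emph{2nd problem.} The proof of Theorem \ref{t:dense} gives no rate. How large must the spectral domain be before a given real resonance is approximated, to a given relative accuracy, by an exact one?

\emph{3rd problem.} For $s\ge5$ we have only the lower bound of Theorem \ref{t:dense}. An asymptotic formula would require counting rational polygons with five or more sides, uniformly in the weights.

\end{document}
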